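\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Front selection in the fully parabolic logistic\\[3pt] Keller--Segel model with chemorepulsion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study invasion by a logistically growing population that avoids a chemical of its own making, without assuming that the chemical equilibrates instantly. For all parameter values we classify the positive traveling fronts, and we show that the slowest one changes from pulled to pushed exactly once as the repulsion increases. In an explicit parameter region we find a comparison principle for the time-dependent system. It implies that monotone step-like populations spread at the minimal speed, and converge to the minimal front when that front is pushed. For every relaxation time, we also prove that strong repulsion of strength $\chi$ makes all compactly supported populations spread at a speed of order $\sqrt\chi$.
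\end{abstract}

\section{Introduction}

This paper concerns the fully parabolic Keller--Segel system
\begin{equation}\label{e:ks}
\begin{aligned}
u_t&=u_{xx}+\chi(uv_x)_x+u(1-u),\\
\tau v_t&=\sigma v_{xx}+u-v,
\end{aligned}
\qquad x\in\R,\quad \chi,\sigma,\tau>0 .
\end{equation}
The population $u$ secretes a repellent $v$, which has range $\sqrt\sigma$ and lifetime $\tau$. Without repulsion, a localized population invades the state $u=0$ at the Fisher--KPP speed $2$. Avery, Holzer and Scheel \cite{AHS} asked when repulsion makes the invasion faster. They worked with the approximation $\tau=0$. For $\sigma/\chi\ll1$ they constructed marginally stable fronts and located the boundary between \emph{pulled} fronts, of speed $2$, and faster \emph{pushed} fronts. They left open whether the initial value problem selects these fronts.

We address the question in the full system \eqref{e:ks}, without a small parameter. The term $\tau v_t$ changes the nature of the problem. The drift depends on the whole history of $u$, and for large $\chi$ the state $u=v=1$ carries damped sound waves.

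\paragraph{Minimal speeds and selection.}
In scalar reaction--diffusion equations, steep data select the slowest positive front. Without a comparison principle, selection is predicted by marginal stability, and has been proved for open classes of equations and data; see \cite{AS} and the survey \cite{review}.

Earlier results on \eqref{e:ks} with repulsion concern $\tau=0$. Hamel and Henderson \cite{HH} showed that solutions spread at a finite speed, which is at least $2$. Henderson \cite{H} and Griette, Henderson and Turanova \cite{GHT} found regimes in which the minimal front speed is $2$ and regimes in which it is large. Shen \cite{Shen} proved existence of monotone fronts, uniqueness and stability for sufficiently large speeds. Stability of critical fronts under weak nonlocal advection is treated in \cite{IY}. For $\tau>0$, the speed is known to be $2$ under sufficiently weak \emph{attraction} \cite{SS,SX}. We know of no earlier result on pushed fronts or accelerated spreading in \eqref{e:ks} with $\tau>0$.

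\paragraph{Main results.}
A \emph{front} is a bounded solution $(U,V)(x-ct)$ with $U>0$, $U(-\infty)=1$ and $U(\infty)=0$. For $c\ge2$ let $\lambda_\pm(c)=\frac12(c\pm\sqrt{c^2-4})$. A front is \emph{steep} if $U\sim Ae^{-\lambda_+x}$ as $x\to\infty$. It \emph{decays weakly} if $U\sim Ae^{-\lambda_-x}$ with $c>2$, or $U\sim Axe^{-x}$ with $c=2$. Here $A>0$.

\begin{theorem}[Classification of fronts]\label{t:fronts}
For all $\chi,\sigma,\tau>0$ there is a speed $c_*$, with
\[
2\le c_*\le 2+\frac{\chi}{\sqrt{c_*^2\tau^2+4\sigma}},
\]
such that a front of speed $c$ exists if and only if $c\ge c_*$. It is unique up to translation and strictly decreasing, and it decays weakly if $c>c_*$. There is $\chi_*=\chi_*(\sigma,\tau)\in(0,\infty)$ such that the minimal front $U_*$ is
\begin{itemize}
\item pulled for $\chi<\chi_*$: $c_*=2$ and $U_*\sim Axe^{-x}$;
\item transitional for $\chi=\chi_*$: $c_*=2$ and $U_*\sim Ae^{-x}$;
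\item pushed for $\chi>\chi_*$: $c_*>2$, $c_*$ is strictly increasing in $\chi$, and $U_*$ is steep.
\end{itemize}
\end{theorem}

\begin{theorem}[Selection]\label{t:select}
Assume that
\begin{equation}\label{e:cond}
\tau<\min\{1,\sigma\},\qquad 3\chi\tau\le(\sigma-\tau)(1-\tau).
\end{equation}
Let $v_0=0$. Let $u_0:\R\to[0,1]$ be smooth, zero for $x\gg1$, and identically $0$ or identically $1$ for $x\ll-1$. Then the solution of \eqref{e:ks} is global, $0\le u\le1$, and as $t\to\infty$
\begin{itemize}
\item[(i)] $\sup_{x\ge ct}u(t,x)\to0$ for every $c>c_*$.
\end{itemize}
If in addition $u_0$ is nonincreasing and not identically zero, then
\begin{itemize}
\item[(ii)] $\inf_{x\le ct}u(t,x)\to1$ for every $c<c_*$;
\item[(iii)] if $\chi>\chi_*$, there is $s\in\R$ with $\sup_x|u(t,x)-U_*(x-c_*t-s)|\to0$.
\end{itemize}
\end{theorem}

For these step-like data, repulsion therefore accelerates the invasion if and only if $\chi>\chi_*$.

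\begin{rmk}
The dispersion relation at $u=v=1$ is $(\lambda+\xi^2+1)(\tau\lambda+\sigma\xi^2+1)+\chi\xi^2=0$. For $\tau<\min\{1,\sigma\}$, its roots are real for all $\xi\in\R$ exactly when $\chi\tau\le(\sigma-\tau)(1-\tau)$. Up to the factor $3$, condition \eqref{e:cond} thus says that the wake has no oscillatory modes. By \eqref{e:chibound} below, \eqref{e:cond} covers the pulled range, the transition, and a range of pushed fronts in each of two cases: any $\tau<1$ with $\sigma$ large, and any $\sigma$ with $\tau$ small.
\end{rmk}

The last result covers the oscillatory regime and general localized data.

\begin{theorem}[Acceleration for every relaxation time]\label{t:strong}
For each $\tau>0$ there are $0<c_1<c_2$, depending only on $\tau$, with the following property. If $\chi\ge\max\{1,\sigma\}$, and $u_0,v_0\in C_c^\infty(\R)$ are nonnegative with $u_0\not\equiv0$, then
\[
\frac1t\int_{|x|<c_1\sqrt\chi\,t}|u(t,x)-1|\,dx\to0,\qquad
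\int_{|x|>c_2\sqrt\chi\,t}u(t,x)\,dx\to0\qquad\text{as }t\to\infty .
\]
\end{theorem}

We do not prove that the spreading speed equals $c_*$ outside \eqref{e:cond} or for nonmonotone data. In the pulled and transitional cases we determine the speed, but do not prove convergence of the profile.

\paragraph{Overview.}
We order populations by the mass $M(x)=\int_x^\infty u$ ahead of each point. Cumulative masses are a classical tool in parabolic--elliptic chemotaxis \cite{JL}. For Theorem \ref{t:fronts} we combine this order with the sliding method \cite{BN} and with a rearrangement argument in the style of \cite{T}.

In the time-dependent problem, $M$ solves an equation whose memory kernel changes sign. The central step is Proposition \ref{p:pos}. It uses an explicit test function to show that the diffusion of $u$ absorbs the negative part of the memory. The idea of controlling a delayed term by the present state resembles the exponential ordering of \cite{ST}. Convergence then follows from barriers as in \cite{FM,R} and a Liouville argument as in \cite{BH}.

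Theorem \ref{t:strong} uses no order. It rests on the chemorepulsion entropy of \cite{CLM} and on a weak-$L^1$ compactness argument of the kind used in \cite{DR}.

\paragraph{Outline.}
Section \ref{s:pre} introduces the mass formulation, and Section \ref{s:fronts} classifies the fronts. Section \ref{s:comp} contains the comparison principle, which Section \ref{s:sel} applies to selection. Section \ref{s:strong} treats strong repulsion. The appendix constructs the semi-fronts used in Sections \ref{s:fronts} and \ref{s:sel}.

\section{Preliminaries: mass formulation and the leading edge}\label{s:pre}

\subsection{Reduction to a scalar equation}

Put $\kappa=\chi/\sigma$, $S=S(c)=\sqrt{c^2\tau^2+4\sigma}$ and $\mu_\pm=(S\pm c\tau)/(2\sigma)$. The bounded solution of $\sigma V''+c\tau V'+U-V=0$ is $V=K_c*U$, where $K_c(x)=S^{-1}e^{-\mu_\pm|x|}$ for $\pm x\ge0$. We have $\sigma K_c''=J-\delta_0$, where $J$ is a positive probability density and $\delta_0$ is the Dirac mass. The drift $B=B_c[U]=-\chi K_c'*U$ satisfies $B'=\kappa(U-J*U)$. Fronts solve
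\begin{equation}\label{e:tw}
\begin{aligned}
0&=U''+cU'-(UB)'+U(1-U)\\
&=U''+(c-B)U'+U\big(1+\kappa J*U-(1+\kappa)U\big).
\end{aligned}
\end{equation}

A \emph{profile} is a Lipschitz function $U:\R\to[0,1]$ such that $U$ is integrable at $+\infty$ and $1-U$ is integrable at $-\infty$. Its \emph{mass} is $M(x)=\int_x^\infty U$, and $B=\kappa(J*M-M)$. If $U$ is nonincreasing, then $0\le B\le\chi/S$. Define
\[
\cN_c[U]=-U'-(c-B)U+\int_x^\infty U(1-U)=M''+cM'+BU+M-\int_x^\infty U^2 .
\]
A profile is a \emph{subsolution} if $\cN_c[U]\ge0$ a.e., and a \emph{supersolution} if $\cN_c[U]\le0$ a.e.

Every front satisfies $U<1$. Otherwise it has a global maximum of height at least $1$, where \eqref{e:tw} gives $U''>0$. Since $U',B\to0$ at $\pm\infty$, integration gives $c=\int U(1-U)>0$. Hence a front is a profile with $\cN_c[U]=0$.

A \emph{semi-front} is a continuous nonincreasing $U$, with limits $1$ and $0$, that solves \eqref{e:tw} on $\{U>0\}=(-\infty,x_0)$. If $x_0=\infty$, it is a front. Otherwise we say that it \emph{terminates}. In that case integration gives $\cN_c[U]=|U'(x_0-)|\mathbf 1_{x<x_0}$, so $U$ is a subsolution.

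\subsection{Asymptotics in the leading edge}

\begin{lemma}\label{l:tail}
Let $c\ge2$, and let $\beta,q$ be continuous with $|\beta|+|q|\le Ce^{-\eta x}$ for $x\ge0$, where $\eta>0$. The equation
\[
y''+(c-\beta)y'+(1+q)y=0
\]
has a solution $F\sim e^{-\lambda_+x}$. For bounded $c$ and fixed $C,\eta$, it is positive on a common half-line $[R,\infty)$, and $(F,F')(R)$ is continuous in $(c,\beta,q)$ under locally uniform convergence. A solution with $y(R)>0$ changes sign in $(R,\infty)$, is steep, or decays weakly, according as $y'/y$ is less than, equal to, or greater than $F'/F$ at $R$.
\end{lemma}

\begin{proof}
With $F=e^{-\lambda_+x}h$, solve the Volterra equation
\[
h(x)=1+\int_x^\infty\Big(\int_0^{z-x}e^{-(\lambda_+-\lambda_-)r}dr\Big)\big[\beta(h'-\lambda_+h)-qh\big](z)\,dz .
\]
For large $R$ this is a uniform contraction in $C^1_b([R,\infty))$. Set $P=F^2\exp\int_R^x(c-\beta)$, so that $P\sim\text{const}\cdot e^{-(\lambda_+-\lambda_-)x}$. The general solution is $F\,(\alpha+\alpha'\int_R^x1/P)$, and the three cases correspond to the sign of $\alpha'$.
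\end{proof}

For a front or semi-front put $q=-U-B'$. Where $U>0$, the function $z=-U'/U$ solves
\begin{equation}\label{e:ric}
z'=z^2-(c-B)z+1+q .
\end{equation}
Both $B$ and $q$ tend to zero at $+\infty$. If $c<2$, then $z$ blows up at a finite point, so fronts have $c\ge2$. Once $|B|,|q|\le\frac14$, we have $z'\ge\frac14$ whenever $z\le1/(2c+2)$. Thus $U$ is eventually decreasing and decays exponentially, and $B$ and $q$ decay exponentially as well. By Lemma \ref{l:tail}, \emph{every front is either steep or decays weakly}.

The next result is proved in Appendix \ref{a:semi}.

\begin{proposition}[Semi-fronts]\label{p:semi}
A semi-front exists for all $c>0$ and $\chi\ge0$. Let $U_n$ be semi-fronts with parameters $(c_n,\chi_n)\to(c,\chi)$, where $c>0$. After translation, a subsequence converges to a semi-front $U$. If all $U_n$ are fronts, so is $U$. If all $U_n$ terminate and $c_n\ge2$, then $U$ terminates or is a steep front.
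\end{proposition}

\section{Classification of fronts --- proof of Theorem \ref{t:fronts}}\label{s:fronts}

\subsection{Sliding}

\begin{lemma}\label{l:slide}
Let $U$ be a subsolution and $\bar U$ a nonincreasing supersolution for the same parameters, with masses $M$ and $\bar M$. Assume that $\bar U$ agrees for large $x$ with a front, possibly for other parameters.
\begin{itemize}
\item[(a)] If $\limsup_{x\to\infty}M/\bar M\le1$, then either $U\equiv\bar U$, or $\bar M-M$ is positive and has a positive limit at $-\infty$.
\item[(b)] $U/\bar U$ does not tend to zero as $x\to\infty$.
\item[(c)] If both profiles are asymptotic to positive multiples of $e^{-\lambda_+(c)x}$, then they are translates of each other.
\end{itemize}
\end{lemma}

\begin{proof}
The function $y=\bar M-M$ is $C^{1,1}$ and has a finite limit at $-\infty$. From $U^2-\bar U^2\ge2\bar Uy'$ we get
\begin{equation}\label{e:convex}
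\int_x^\infty(U^2-\bar U^2)\ge-2\bar Uy+2\int_x^\infty|\bar U'|\,y .
\end{equation}
With $B=B_c[U]$, the inequality $\cN_c[\bar U]-\cN_c[U]\le0$ therefore gives
\begin{equation}\label{e:diff}
y''+(c-B)y'+\big(1-(2+\kappa)\bar U\big)y+\kappa\bar U\,J*y+2\int_x^\infty|\bar U'|\,y\le0\quad\text{a.e.}
\end{equation}
Suppose that $y\ge0$ and $y\not\equiv0$. Near a zero of $y$, \eqref{e:diff} would give $y''<0$ a.e., which is impossible. So $y>0$. If $y(-\infty)=0$, the last term forces $y''\le-\text{const}<0$ for $x\ll-1$, which is also impossible. The same conclusions hold for each $y_s=\bar M(\cdot-s)-M$.

(a) We have $\bar M(x-s)/\bar M(x)\to e^{\lambda s}$ as $x\to\infty$, for some $\lambda>0$. Since also $\bar M(x-s)\ge s-x-C$, we have $y_s\ge0$ for large $s$. Let $s_0$ be the least $s\ge0$ with this property, and suppose $s_0>0$. Then $y_s>0$ on a common half-line $[R,\infty)$ for all $s\ge s_0/2$. By the first paragraph, $\inf_{x\le R}y_{s_0}>0$. Hence $s_0$ can be lowered, a contradiction. Thus $y\ge0$, and (a) follows.

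(b) Otherwise (a) gives $M\le\bar M(\cdot+s)$ for all $s$, so that $M\equiv0$.

(c) Translate so that $y=o(e^{-\lambda_+x})$, and suppose $y>0$. Drop the two nonlocal terms in \eqref{e:diff}. Let $F,P$ be as in Lemma \ref{l:tail} and its proof, for the remaining operator. Then $(P(y/F)')'\le0$. Since $y/F>0$ and $\int^\infty1/P=\infty$, the ratio $y/F$ is nondecreasing. This contradicts $y/F\to0$.
\end{proof}

\subsection{Monotonicity}

\begin{proposition}\label{p:mono}
Every front is strictly decreasing.
\end{proposition}

\begin{proof}
The pair $(U,V)$ solves an analytic ODE, so $U$ is analytic. For $0<s<1$ put $A_s=\{U>s\}$ and $X(s)=\int(\mathbf 1_{A_s}-\mathbf 1_{x<0})$. The decreasing rearrangement $U^\sharp=X^{-1}$ is a profile. It equals $U$ for large $x$, and $\int(U^\sharp-U)=0$. We claim that $U^\sharp$ is a supersolution.

Let $s$ be a regular value of $U$; this excludes countably many values. Integrating \eqref{e:tw} over $\{U\le s\}$ and using $\int B'=0$, we find
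\[
\sum_{U=s}|U'|-cs+s\kappa\int_{A_s}(U-J*U)+\int_{U\le s}U(1-U)=0 .
\]
With $U^\sharp$ in place of $U$, the left side is $\cN_c[U^\sharp](X(s))$. So it suffices to show that rearrangement does not increase any term. The last term is unchanged. The first becomes $(\sum_{U=s}|U'|^{-1})^{-1}$, which is no larger. For the third, write
\[
\int_{A_s}(U-J*U)=\int_\R J(h)\int_0^1 i(r,h)\,dr\,dh,\qquad i(r,h)=\int_{A_s}(\mathbf 1_{A_r}-\mathbf 1_{A_r+h}).
\]
Because the level sets are nested,
\[
i(r,h)=\begin{cases}
|A_s\setminus(A_r+h)|\ \ge\ (X(s)-X(r)-h)_+,& r\le s,\\
-h+|(A_r+h)\setminus A_s|\ \ge\ -h+(X(r)+h-X(s))_+,& r>s .
\end{cases}
\]
Both inequalities are equalities for half-lines. This proves the claim.

The masses of $U$ and $U^\sharp$ agree for large $x$, and their difference vanishes at $-\infty$. Lemma \ref{l:slide}(a) gives $U=U^\sharp$.
\end{proof}

The drift depends on the speed. The next lemma shows that it cannot grow as fast as the speed does.

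\begin{lemma}\label{l:speed}
A front for $(c,\chi)$ is a supersolution for $(c',\chi')$ whenever $c'\ge c$ and $\chi'\le\chi$.
\end{lemma}

\begin{proof}
From $U'\le0$ and $\cN_c[U]=0$ we get $0\le B_c<c$. Since $(1-c\tau\partial_x-\sigma\partial_x^2)B_c=-\chi U'$ and $\int(K_{c'}')_+=1/S(c')$,
\[
B_{c'}-B_c=(c'-c)\,\tau K_{c'}'*B_c\le(c'-c)\frac{\tau c}{S(c')}\le c'-c .
\]
Hence $\cN_{c'}[U]\le0$. Lowering $\chi$ lowers the drift further.
\end{proof}

\subsection{Proof of Theorem \ref{t:fronts}}

\emph{Uniqueness.} By Lemma \ref{l:slide}(b), two fronts of the same speed have the same type of decay. Translate them so that their ratio tends to $1$, and apply Lemma \ref{l:slide}(a) in both directions.

\emph{Existence.} Lemmas \ref{l:speed} and \ref{l:slide}(b) give the following fact.
\begin{itemize}
\item[$(*)$] If there is a front for $(c,\chi)$, then no semi-front with $c'\ge c$ and $0<\chi'\le\chi$ terminates.
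\end{itemize}
Suppose $c-\chi/S(c)\ge2$, and let $U$ be a semi-front. The function $h=c-B+U'/U$ satisfies $h(-\infty)=c$ and $h'=h(c-B-h)-(1-U)$. Since $h'>0$ where $h=1$, we have $h>1$ throughout, and $U$ does not terminate. By $(*)$ and Proposition \ref{p:semi}, the front speeds form a closed half-line $[c_*,\infty)$. Moreover $c_*$ obeys the stated bounds and is nondecreasing in $\chi$.

\emph{Decay.} If $c>c_*$, then $U_*$ is a supersolution at speed $c$, and $\lambda_+(c_*)<\lambda_+(c)$. By Lemma \ref{l:slide}(b), the front of speed $c$ is not steep. If $c_*>2$, the semi-fronts with speeds $c_n\uparrow c_*$ terminate. By Proposition \ref{p:semi} and $(*)$, $U_*$ is steep.

\emph{The transition.} The set $\{\chi>0:c_*=2\}$ is closed in $(0,\infty)$ by Proposition \ref{p:semi}. Suppose it is empty. Then the semi-fronts with $c=2$ and $\chi_n\downarrow0$ terminate. Their limit satisfies $(e^xU)''=e^xU^2$, so $e^xU$ is convex and increasing. The limit neither terminates nor is steep, a contradiction.

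The set is also bounded. If $c_*=2$, then $\int U_*(1-U_*)=2$, so the interval $\{\frac14\le U_*\le\frac34\}$ has length less than $11$. At its right endpoint, $2>B=\chi K_2*|U_*'|\ge\chi e^{-11\mu_+}/(2S)$. Therefore the set is an interval $(0,\chi_*]$, with
\begin{equation}\label{e:chibound}
\chi_*\le4Se^{11\mu_+}\big|_{c=2}.
\end{equation}
This bound is $O(\sqrt\sigma)$ as $\sigma\to\infty$, and it stays bounded as $\tau\to0$.

Taking $c=2$ and $\chi_n\downarrow\chi_*$ in Proposition \ref{p:semi}, and using $(*)$, we see that $U_*$ is steep at $\chi_*$. Finally, steep fronts for two different values of $\chi$ cannot have the same speed. By Lemmas \ref{l:speed} and \ref{l:slide}(c) they would coincide, which forces $B\equiv0$. This gives weak decay for $\chi<\chi_*$, and strict monotonicity of $c_*$ for $\chi>\chi_*$. \qed

\section{A comparison principle with memory}\label{s:comp}

In this section and the next we assume \eqref{e:cond}. Put
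\[
D=\frac\sigma\tau>1,\qquad k=\frac1\tau,\qquad a=\frac\chi\tau,\qquad\theta=\frac a{D-1}=\frac{\chi}{\sigma-\tau}\ge\kappa .
\]
Then \eqref{e:cond} reads $k\ge1+3\theta$. Let $G(t,x)=e^{-kt}(4\pi Dt)^{-1/2}e^{-x^2/(4Dt)}$. We write $\circledast$ for space-time convolution over times in $(t_0,t)$, and set
\[
\cT y=a\,G\circledast y_{xx}.
\]
We consider operators of the form
\[
\cL y=y_t-y_{xx}+\beta y_x-qy-\rho\,\cT y-I[y],\qquad I[y]=\int_x^\infty n(t,z)y(t,z)\,dz .
\]
Such an operator is \emph{admissible} if $\beta,\beta_x,q,\rho$ are bounded and
\begin{equation}\label{e:adm}
\rho,n\ge0,\qquad\int n\,dz\le2,\qquad|\beta|\le\frac{2\chi}{3\sqrt\sigma},\qquad\theta\rho-q-\beta_x\le1+2\theta .
\end{equation}
Below, $y_-=\max\{-y,0\}$ and $\|\cdot\|$ is the supremum norm. We assume that $y_-$ and the weak derivatives $y_x,y_{xx}$ are bounded, and that $y,y_t$ grow at most linearly in $x$. Differential inequalities hold a.e. Set
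\[
Z=\cT y+\theta y,\qquad\varphi=y_t-y_{xx}+\beta y_x+(\theta\rho-q)y,
\]
so that $\cL y=\varphi-\rho Z-I[y]$.

\begin{proposition}[Comparison principle]\label{p:pos}
Let $\cL$ be admissible and $\cL y\ge0$.
\begin{itemize}
\item[(a)] If $y(t_0)\ge0$, then $y\ge0$ and $Z\ge0$ for $t\ge t_0$.
\item[(b)] If $t_0=-\infty$, $\rho\le1$, and $y,y_t$ are bounded, then $\|Z_-\|\le C\|y_-\|$, with norms taken over space and time. The constant depends only on the parameters and on bounds for the coefficients.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\ell=\sigma^{-1/2}$, so that $D\ell^2=k$, and let $\gamma=2\theta/(3k)\le\frac29$. The bound on $\beta$ reads $|\beta|\le(D-1)\gamma\ell$. Define
\[
W(t,x)=\gamma\ell\int_0^\infty e^{-\ell r}G(t,|x|+r)\,dr,\qquad\Psi=\theta(G-W).
\]
Then $0\le W\le\gamma G$, so $0\le\Psi\le\theta G$. Also $\int W(t,x)\,dx\to0$ as $t\downarrow0$. For $x>0$,
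\[
W_t=DW_{xx}-kW,\qquad W_x=\ell(W-\gamma G),\qquad W_{xx}=\ell^2(W-\gamma G)+\gamma\ell|G_x| .
\]
The function $W$ is even, with a concave corner at $x=0$. Hence, in the sense of measures,
\begin{equation}\label{e:W}
W_t-W_{xx}\ge(D-1)\gamma\ell|G_x|-k\gamma G,\qquad|W_x|\le\gamma\ell G .
\end{equation}

Duhamel's formula and $\theta(D-1)=a$ give
\[
\theta\,G\circledast(y_t-y_{xx}+ky)=Z-\theta\,G(t-t_0)*y(t_0).
\]
Use this in $\Psi\circledast\varphi$, and integrate by parts in the remaining terms. The result is
\begin{equation}\label{e:id}
Z=\Psi\circledast\varphi+\Psi(t-t_0)*y(t_0)+\theta\int_{t_0}^t\!\!\int_\R Q\,y(s,z)\,dz\,ds,
\end{equation}
where
\[
Q=kG+W_t-W_{xx}-\beta(G_x-W_x)-(\theta\rho-q-\beta_x)(G-W).
\]
Here $G,W$ are evaluated at $(t-s,x-z)$, and the coefficients at $(s,z)$. By \eqref{e:adm} and \eqref{e:W},
\[
Q\ge\big(k-k\gamma-k\gamma^2-1-2\theta\big)G\ge0,
\]
because $k\gamma(1+\gamma)\le\frac{22}{27}\theta$. As a measure in $z$, $Q$ has mass at most $C(1+(t-s)^{-1/2})e^{-k(t-s)}$.

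(a) From $\varphi\ge\rho Z+I[y]$ we get $\|\varphi_-(t)\|\le\|\rho\|\,\|Z_-(t)\|+2\|y_-(t)\|$. The classical maximum principle gives $\|y_-(t)\|\le C\int_{t_0}^t\|\varphi_-\|$ on bounded time intervals. Together with \eqref{e:id}, this shows that $N(t)=\|y_-(t)\|+\|Z_-(t)\|$ satisfies
\[
N(t)\le C\int_{t_0}^t(t-s)^{-1/2}N(s)\,ds .
\]
Thus $N\equiv0$.

(b) Now \eqref{e:id} has no initial term, and $\iint\Psi\le\theta/k\le\frac13$. Hence $\|Z_-\|\le\frac13(\|Z_-\|+2\|y_-\|)+C\|y_-\|$.
\end{proof}

\section{Selection of the minimal front --- proof of Theorem \ref{t:select}}\label{s:sel}

\subsection{A priori bounds}

Let $b=-\chi v_x$ and $t_0=0$. Then $b=-aG_x\circledast u$ and $b_x=-\cT u$, so
\[
u_t-u_{xx}+bu_x=u\,\cT u+u(1-u).
\]

\begin{lemma}\label{l:apriori}
The solution is global, and
\begin{equation}\label{e:apriori}
0\le u\le1,\qquad-\theta(1-u)\le b_x\le\theta u,\qquad|b|\le\frac{\chi}{2\sqrt\sigma}.
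\end{equation}
If $u_0$ is nonincreasing, so is $u(t,\cdot)$.
\end{lemma}

\begin{proof}
A local solution with bounded derivatives and $u\ge0$ exists by standard theory. The functions $y=u$ and $y=1-u$ solve $\cL y=0$ with $\beta=b$, $\rho=u$, $n=0$, and with $q=1-u$ and $q=-u$ respectively.

The bounds \eqref{e:apriori} hold at $t=0$. While they hold, $\theta\rho-q-\beta_x\le1+\theta$, so the last two inequalities in \eqref{e:adm} are strict. Both operators therefore remain admissible slightly longer. On the longer interval, Proposition \ref{p:pos}(a) gives the first two bounds in \eqref{e:apriori}. The third follows from $|b|\le a\int_0^\infty G(t,0)\,dt=\chi/(2\sqrt\sigma)$. So \eqref{e:apriori} persists. By parabolic regularity, the solution is global with uniformly bounded derivatives.

Finally, $y=-u_x$ solves $\cL y=0$ with the same $\beta,\rho,n$ and with $q=1-2u-2b_x$. Here $\theta\rho-q-\beta_x=\theta u+b_x+2u-1\le1+2\theta$, so Proposition \ref{p:pos}(a) applies again.
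\end{proof}

\subsection{The spreading speed}

The mass $M(t,x)=\int_x^\infty u$ and the drift satisfy
\[
M_t=M_{xx}+bu+M-\int_x^\infty u^2,\qquad b_t=Db_{xx}-kb+aM_{xx}.
\]
Let $U$ be a semi-front of speed $c$. Write $\tilde U,\tilde M,\tilde B,\tilde\cN$ for $U$, its mass, its drift and $\cN_c[U]$, evaluated at $x-ct-\zeta(t)$. For $y=M-\tilde M$ and $t\ge t_0$ we have
\[
b-\tilde B=\cT y+E,\qquad E=G(t-t_0)*(b-\tilde B)(t_0)+G\circledast(\dot\zeta\tilde B_x).
\]
Subtract the two mass equations and integrate $\int_x^\infty(u+\tilde U)y_x$ by parts. This gives
\begin{equation}\label{e:Ly}
\cL y=\tilde\cN+\tilde U(E-\dot\zeta),\qquad\beta=b,\quad\rho=\tilde U,\quad q=1-u-\tilde U,\quad n=-(u+\tilde U)_x .
\end{equation}
By Lemma \ref{l:apriori}, this operator is admissible when $u$ is nonincreasing. Recall that $|B'|\le\kappa\le(k-1)/3$. If $|\dot\zeta|=Ae^{-\delta(t-t_0)}$ with $0<\delta\le1$, it follows that
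\begin{equation}\label{e:E}
|E|\le\Big(\|(b-\tilde B)(t_0)\|+\frac A3\Big)e^{-\delta(t-t_0)} .
\end{equation}

\emph{Proof of (i).} Take $U=U_*$, $t_0=0$, and a constant $\zeta$ so large that $M\le\tilde M$ initially. Since $b(0)=0$, we have $E\le0$. Treat the quadratic term by \eqref{e:convex}, which needs no monotonicity of $u$. Then $\cL(\tilde M-M)\ge0$ for the admissible operator with $\beta=b$, $\rho=\tilde U$, $q=1-2\tilde U$ and $n=2|\tilde U_x|$. Hence
\begin{equation}\label{e:upper}
M(t,x)\le M_*(x-c_*t-\zeta)\qquad\text{for }t\ge0,
\end{equation}
where $M_*$ is the mass of $U_*$. Since $u_x$ is bounded, (i) follows.

From now on $u_0$ is nonincreasing and not identically zero.

\emph{Proof of (ii).} Let $0<c'<c_*$. A semi-front of speed $c'$ terminates, so $\tilde M\le M$ initially if $\zeta(0)\ll-1$. Take $\dot\zeta=-2\|B\|e^{-t}$. By \eqref{e:Ly} and \eqref{e:E}, $\cL y\ge0$. Hence $M(t,x)\ge\tilde M\ge c't-x-C$. Together with \eqref{e:upper} and the monotonicity of $u$, this gives, for $c<c_*$,
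\[
(c_*-c)\,t\,\big(1-u(t,ct)\big)\le\int_{ct}^{c_*t}(1-u)\,dx\le(c_*-c')t+C .
\]
Let $t\to\infty$ and then $c'\uparrow c_*$.

\subsection{Convergence to the pushed front}

Now let $c=c_*>2$ and $\xi=x-ct$. Write $U_s,M_s,B_s$ for the minimal front, its mass and its drift, evaluated at $\xi-s$. Put
\[
\lambda=\frac c2<\lambda_+,\qquad\delta=\min\Big\{1,\frac{\lambda^2-1}2\Big\},\qquad\omega(\xi)=\frac1{1+e^{\lambda\xi}} .
\]
Since $U_*$ is steep, \eqref{e:upper} gives $u(t,x)\le M(t,x-1)\le Ce^{-\lambda_+\xi}$. In particular $b\to0$ as $\xi\to\infty$, uniformly in $t$.

\begin{lemma}\label{l:trap}
There are $\varepsilon_0,C>0$ such that the following holds for all $t_0\ge0$, $s\in\R$ and $0<\varepsilon\le\varepsilon_0$. Let $d=\|(b-B_s)(t_0)\|$. If $M\ge M_s-\varepsilon U_*(-s)\,\omega$ at time $t_0$, then
\[
M\ge M_{s-C(\varepsilon+d)}-\varepsilon e^{-\delta(t-t_0)}\qquad\text{for }t\ge t_0 .
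\]
If $M\le M_s+\varepsilon U_*(-s)\,\omega$ at time $t_0$, then $M\le M_{s+C(\varepsilon+d)}+\varepsilon e^{-\delta(t-t_0)}$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
Use \eqref{e:Ly} with $U=U_*$, $\zeta(t_0)=s$ and $\dot\zeta=\mp Ae^{-\delta(t-t_0)}$, where $0\le A\le A_0=1+2\chi/\sqrt\sigma$. Let $\eta=U_*(-s)e^{-\delta(t-t_0)}\omega(\xi)$. Since $\omega$ decreases, $q\eta+I[\eta]\le\eta$. Also $|\cT\eta|\le Ce^{-\delta(t-t_0)}$. Therefore
\[
e^{\delta(t-t_0)}\cL\eta\ge U_*(-s)\big[-\omega''-(c-b)\omega'-(1+\delta)\omega\big]-C\tilde U .
\]
The bracket is bounded. It is positive for $\xi\ge R$ with $R$ large, because $c\lambda-\lambda^2-1>\delta$. The ratio $U_*'/U_*$ is bounded, so for $\xi\le R$ we have $\tilde U\ge U_*(R+A_0/\delta-s)\ge U_*(-s)/C$. Hence $\cL\eta\ge-C_1e^{-\delta(t-t_0)}\tilde U$, with $C_1$ independent of $s$, $t_0$ and $A$.

Choose $\varepsilon_0=1/(2C_1)$ and $A=2(d+C_1\varepsilon)$. Then $A\le A_0$, since $d\le\chi/\sqrt\sigma$. By \eqref{e:E}, $\cL(\pm y+\varepsilon\eta)\ge0$, and Proposition \ref{p:pos}(a) concludes the proof.
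\end{proof}

We first apply the lemma at $t_0=1$, when $u>0$ everywhere. Given $\xi_0>0$, we have $M\ge M_s$ on $\xi\le\xi_0$ if $s\ll-1$. On $\xi\ge\xi_0$ we have $M_s\le Ce^{-(\lambda_+-\lambda)\xi_0}U_*(-s)\,\omega$, uniformly in $s\le0$. Taking $\xi_0$ large and recalling \eqref{e:upper}, we find $s_1,s_2$ with
\begin{equation}\label{e:sand}
M_{s_1}-Ce^{-\delta t}\le M\le M_{s_2}\qquad\text{for }t\ge1 .
\end{equation}

A \emph{limit solution} is a locally uniform limit of $M(t+t_n,x+ct_n)$ with $t_n\to\infty$. It is defined for all $t\in\R$ and lies between $M_{s_1}$ and $M_{s_2}$. For every $s$, its difference with $M_s$ solves $\cL y=0$, with the coefficients in \eqref{e:Ly} and with $t_0=-\infty$.

\begin{lemma}\label{l:liou}
Some limit solution coincides for $t\le0$ with some $M_s$.
\end{lemma}

\begin{proof}
Take a limit solution $M^\infty$, and the least $s$ such that $y=M_s-M^\infty\ge0$ on $\R^2$. By Proposition \ref{p:pos}(b), $Z\ge0$, and so $\varphi\ge I[y]\ge0$. Let $j(t)=\int_{\xi>0}|U_s'|\,y\,dx$.

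Suppose $\inf j=0$. Translate in time, in the moving frame, along a minimizing sequence. By a diagonal argument the limit is again a limit solution. Its $y$ vanishes somewhere at $t=0$, and the strong maximum principle gives $y\equiv0$ for $t\le0$.

It remains to exclude $\inf j>0$. In that case $\varphi\ge(\inf j)\mathbf 1_{\xi\le0}$, so $\inf_{t\in\R,\,\xi\le R}y>0$ for each $R$. Fix $R$ large. For small $h\in(0,1)$, the function $\hat y=M_{s-h}-M^\infty$ is nonnegative on $\xi\le R$. Put $N=\sup e^{\lambda\xi}\hat y_-<\infty$. Then $\|\hat y_-\|\le Ne^{-\lambda R}$. By Proposition \ref{p:pos}(b), on $\xi\ge R$,
\[
\hat y_t-\hat y_{xx}+b\hat y_x+(\theta\rho-q)\hat y\ \ge\ -C(u+U_{s-h})\|\hat y_-\|\ \ge\ -CNe^{-\lambda_+R}e^{-\lambda\xi},
\]
with $C$ independent of $R$ and $h$. The operator on the left maps $e^{-\lambda\xi}$ to at least $\delta e^{-\lambda\xi}$ on $\xi\ge R$. The maximum principle, applied to the bounded function $e^{\lambda\xi}\hat y$, gives $N\le CNe^{-\lambda_+R}/\delta$. So $N=0$, contradicting the minimality of $s$.
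\end{proof}

\emph{Proof of (iii).} Let $t_n$ and $s$ be given by Lemma \ref{l:liou}, and let $y=M-M_s$. This function is bounded by \eqref{e:sand}. Fix $T>0$ and consider times in $[t_n-T,t_n]$ as $n\to\infty$. There $y\to0$ locally uniformly in $\xi$. By monotonicity, $u-U_s\to0$ uniformly in $x$. Since $T$ is arbitrary, $b-B_s\to0$ and $I[y]\to0$ uniformly as well. Now
\[
y_t-y_{xx}+by_x+(u+U_s-1)y=I[y]+U_s(b-B_s),
\]
and $u+U_s-1\ge\frac12$ for $\xi\ll-1$. The maximum principle in that region gives $|y(t_n)|\le Ce^{-T/2}+o(1)$. For $\xi\gg1$ we have $|y|\le Ce^{-\lambda_+\xi}$. Hence $\|y(t_n)/\omega\|\to0$.

Lemma \ref{l:trap} with $t_0=t_n$ now yields $\|y(t)\|\to0$ as $t\to\infty$. Since $y_{xx}$ is bounded, $\|u-U_s\|\to0$. \qed

\section{Strong repulsion --- proof of Theorem \ref{t:strong}}\label{s:strong}

As in \cite{AHS,GHT}, measure $x$ in units of $\sqrt\chi$. The system becomes
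\begin{equation}\label{e:scaled}
u_t=\varepsilon u_{xx}+(uv_x)_x+u(1-u),\qquad\tau v_t=\nu v_{xx}+u-v,
\end{equation}
with $\varepsilon=1/\chi$ and $\nu=\sigma/\chi$ in $(0,1]$. Constants denoted $C$ may depend on all parameters and on the data.

We have $\|u(t)\|_{L^1}\le Ce^t$, so heat kernel estimates give $\|v_x(t)\|_{L^4}\le Ce^t$. Use $\|uv_x\|_{L^2}\le\|u\|^{3/4}\|u\|_{L^1}^{1/4}\|v_x\|_{L^4}$ in Duhamel's formula for $u$. This gives global existence and
\begin{equation}\label{e:exp}
\|u(t)\|\le Ce^{Ct}.
\end{equation}
For $t>0$ the solution is positive, and it decays with its derivatives faster than any exponential. This justifies the integrations below.

\subsection{The upper bound}

Write $\av f=\int e^xf\,dx$. Integration by parts gives
\begin{align*}
\av u'&=(1+\varepsilon)\av u-\av{u^2}-\av{uv_x},\\
\av{uv}'&=(\varepsilon+\tfrac\nu\tau)\av{uv_{xx}}+2\varepsilon\av{uv_x}+(1+\varepsilon-\tfrac1\tau)\av{uv}+\tfrac1\tau\av{u^2}-\av{uv_x^2+uvv_x+u^2v},\\
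\tfrac\tau2\av{v_x^2}'&\le-\av{uv_{xx}}-\av{uv_x},\qquad\tfrac\tau3\av{v^3}'\le\av{uv^2}-\tfrac23\av{v^3}.
\end{align*}
Let $F=\av{u/\tau+uv+\frac12(\varepsilon\tau+\nu)v_x^2+\frac\tau6v^3}$. The terms $\av{u^2}$ and $\av{uv_{xx}}$ cancel in $F'$. Next,
\[
uv|v_x|\le\tfrac12uv_x^2+\tfrac12uv^2,\qquad uv^2\le u^2v+\tfrac13v^3 .
\]
The remaining half of $\av{uv_x^2}$ absorbs the multiples of $\av{uv_x}$, at the cost of a multiple of $\av u$. Hence $F'\le C_0F$, where $C_0$ depends only on $\tau$. The same argument applies with $e^{-x}$, so
\begin{equation}\label{e:moment}
\int e^{|x|}u(t,x)\,dx\le Ce^{C_0t}.
\end{equation}
This proves the second assertion of the theorem, with $c_2=C_0+1$.

\subsection{Entropy dissipation}

Define the nonnegative densities
\[
H=u\log u-u+1+\frac\tau2v_x^2,\qquad\cD=\varepsilon\frac{u_x^2}u+v_x^2+\nu v_{xx}^2+u(u-1)\log u .
\]
They satisfy
\begin{equation}\label{e:ent}
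H_t+\cD=\varepsilon(u\log u-u)_{xx}+(uv_x\log u+\nu v_xv_{xx})_x .
\end{equation}
Since $1-H\le\min\{1,2\sqrt u\}$, \eqref{e:moment} gives $\int(1-H(T))\,dx\le CT$. Hence
\begin{equation}\label{e:total}
\int_1^T\!\!\int_\R\cD\le CT .
\end{equation}
We also have $(u\log u)^2\le(1+\log_+u)\cD$ and $|u\log u-u|\le C(1+\cD)$. By \eqref{e:exp}, the last flux in \eqref{e:ent} is thus at most $C\sqrt T\,\cD$ in modulus for $t\le T$. For fixed $\psi\in C_c^\infty(\R)$ and all $1\le t_1\le T$, we conclude that
\begin{equation}\label{e:local}
\int\psi(x/T)H(T)\,dx+\int_{t_1}^T\!\!\int\psi(x/T)\,\cD=\int\psi(x/T)H(t_1)\,dx+O(\sqrt T).
\end{equation}

The next lemma shows that an interface between $u=0$ and $u=1$ dissipates a definite amount, uniformly in $\varepsilon$ and $\nu$. Let $Q=(0,1)\times(0,2)$ and $Q'=(-1,2)\times(-1,3)$ in the $(t,x)$-plane.

\begin{lemma}\label{l:box}
For each $\alpha>0$ there is $d(\alpha)>0$, depending only on $\alpha$ and $\tau$, such that every positive solution of \eqref{e:scaled} with $\iint_{Q'}\cD<d(\alpha)$ satisfies $\iint_Q|u-i|<\alpha$ for some $i\in\{0,1\}$.
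\end{lemma}

\begin{proof}
Take a sequence of solutions, with arbitrary $\varepsilon,\nu\in(0,1]$, along which $\iint_{Q'}\cD\to0$. Then $u$ is bounded in $L^2(Q')$ and $u(1-u)\to0$ in $L^1(Q')$. We have
\[
u_t=(\varepsilon u_x+uv_x)_x+u(1-u),\qquad u_x=(\tau v_x)_t-(\nu v_{xx})_x+v_x .
\]
So the space-time gradient has the form $\nabla u=\operatorname{div}\Phi+f$, with $\Phi,f\to0$ in $L^1(Q')$.

For a cutoff $\phi\in C_c^\infty(Q')$ it follows that $\nabla(\phi u)=\operatorname{div}(\phi\Phi)+g$, with $g$ bounded in $L^1$ and supported in $Q'$. Let $\Gamma$ be the fundamental solution of the planar Laplacian. Then
\[
\phi u=\nabla\Gamma*\operatorname{div}(\phi\Phi)+\nabla\Gamma*g .
\]
The first term tends to zero in measure, by the Calder\'on--Zygmund weak $(1,1)$ inequality. The second is precompact in $L^1_{\rm loc}$, because $\nabla\Gamma\in L^1_{\rm loc}$. With the $L^2$ bound, a subsequence of $u$ therefore converges in $L^1(Q)$. The limit has zero gradient and takes values in $\{0,1\}$.
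\end{proof}

\subsection{The lower bound}

Let $d_0=d(\frac14)$ and $c_1=\min\{d_0/48,\frac12\}$. Let $T$ be large.

\emph{Step 1: many times carry no interface.} By \eqref{e:local} with $t_1=1$, the dissipation in $(1,T)\times\{|x|\le3c_1T\}$ is at most $8c_1T$, and $\int_{|x|\le3c_1T}H(T)\le8c_1T$. Call an integer $m\in[2,T-2]$ \emph{good} if the dissipation in $(m-1,m+2)\times\{|x|\le3c_1T\}$ is less than $d_0$. At most $T/2$ of these integers fail to be good, so at least $T/3$ are good.

For good $m$, Lemma \ref{l:box} applies to all boxes $Q+(m,n)$ with $n\in\mathbb Z$ and $|n|\le2c_1T+1$. Neighboring boxes share a unit square, so they all have the same value $i=i(m)$.

\emph{Step 2: some good $m$ has $i(m)=1$.} Let $L\in\mathbb N$. Let $0\le\phi\le1$ be a cutoff equal to $1$ on $[-L,L]$, supported in $[-2L,2L]$, with $|\phi'|\le2/L$. With $h=u_x/u$,
\begin{align*}
\frac d{dt}\int\phi^2\log u&=\int\phi^2\big(\varepsilon h_x+\varepsilon h^2+v_{xx}+v_xh+1-u\big)\\
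&\ge\int\phi^2(1-u)-C\int(v_x^2+\phi'^2).
\end{align*}
Integrate over $(1,T)$, and use \eqref{e:total} and $\log u\le H+1$. This gives $\iint\phi^2(1-u)\le CT+C_L$, with $C$ independent of $L$. Since $(u-1)_+^2\le\cD$, the Cauchy--Schwarz inequality yields
\[
\int_1^T\!\!\int\phi^2(1-u)_+\le C\sqrt L\,T+C_L .
\]
Each good $m$ with $i(m)=0$ contributes at least $L$ to the left side. Fix $L$ large. Then for large $T$ there are fewer than $T/3$ such $m$, which proves the claim.

\emph{Step 3: the invaded state persists.} Take a good $m$ with $i(m)=1$, and let $\alpha<\frac14$. All but at most $4d_0/d(\alpha)$ of the boxes satisfy $\iint|u-1|<\alpha$, and the others satisfy $\iint|u-1|<\frac14$. Now $\alpha$ is arbitrary and $H\le|u-1|+C\cD$. So there is $t_1\in(m,m+1)$ with
\[
\int_{|x|\le2c_1T}H(t_1)\,dx=o(T).
\]
By \eqref{e:local}, $\int_{|x|\le c_1T}H(T)\,dx=o(T)$. Since $|u-1|\le\alpha+C_\alpha H$ for every $\alpha>0$, the first assertion of the theorem follows. \qed

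\appendix

\section{Construction of semi-fronts}\label{a:semi}

We prove Proposition \ref{p:semi}. Freezing the chemical and applying Schauder's theorem is a standard approach; compare \cite{SS,Shen}.

\paragraph{Existence.}
Let $\alpha=1/(2+2\kappa)$. Let $\mathcal C$ be the convex set of continuous nonincreasing maps $\R\to[0,1]$, with the topology of locally uniform convergence. For $\hat U\in\mathcal C$ put $\hat B=B_c[\hat U]$ and $p=(1+\kappa J*\hat U)/(1+\kappa)$. The function $p$ is nonincreasing, with values in $[2\alpha,1]$. Consider
\begin{equation}\label{e:frozen}
U''+(c-\hat B)U'+(1+\kappa)U(p-U)=0,\qquad U(0)=\alpha .
\end{equation}
On $x\le0$, the constants $\alpha$ and $1$ are a lower and an upper solution, so there is a solution between them. The ratio $h=U_1/U_2$ of two such solutions satisfies
\[
h''+(c-\hat B+2U_2'/U_2)h'=(1+\kappa)U_2\,h(h-1).
\]
This excludes $\sup h>1$, so the solution is unique. The same maximum principle, applied to limits of translates, gives $U(-\infty)=p(-\infty)$.

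Suppose $U$ is not nonincreasing on $x\le0$. Then it has a local maximum at some $x_2<0$ that exceeds $\inf_{x\le x_2}U$, and $U(x_2)\le p(x_2)$. The infimum is attained at some $x_1\in[-\infty,x_2)$, where $U(x_1)\ge p(x_1)\ge p(x_2)$. This is a contradiction.

Continue $U$ to $x>0$ by \eqref{e:frozen}. While $0<U\le\alpha$, the function $U'\exp\int(c-\hat B)$ decreases strictly, so $U'<0$. Set $U=0$ beyond its first zero, if there is one.

The map $\hat U\mapsto U$ sends $\mathcal C$ into a uniformly Lipschitz subset of $\mathcal C$. It is continuous, by uniqueness and by transversality of the zero. The Schauder--Tychonoff theorem gives a fixed point, which solves \eqref{e:tw} where it is positive. Its limits at $\pm\infty$ are zeros of $U(1-U)$, and $U(0)=\alpha$. So it is a semi-front.

\paragraph{Compactness.}
Normalize $U_n(0)=\frac12$. The $U_n$ are uniformly Lipschitz, and a subsequence converges locally to some $U$, which is a semi-front as before. By monotonicity, the convergence is uniform. If the $U_n$ are fronts, then $U\ge0$ solves a linear second-order equation on all of $\R$. Hence $U>0$.

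Suppose finally that the $U_n$ terminate, that $c_n\ge2$, and that $U$ is a front. By uniform convergence and \eqref{e:ric}, the functions $U_n$, $B_n$ and $q_n$ decay exponentially, uniformly in $n$. Lemma \ref{l:tail} gives $U_n'/U_n<F_n'/F_n$ at a fixed point $R$ for large $n$. In the limit, $U'/U\le F'/F$ at $R$. Since $U$ stays positive, equality holds, and $U$ is steep. \qed

\end{document}
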